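\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\VP}{\mathsf{VP}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}

\title{Tensor contractions capture $\VP$: a proof without depth reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Capelli, Durand and Mengel showed that polynomial size formulas built from tensors by contraction compute exactly the families in $\VP$. We give a short proof that relies on no outside result. Circuits are turned into formulas by one explicit recurrence, without depth reduction or parse trees. Formulas are turned into circuits by one induction, with no restriction on dimensions. The same induction shows that addition of tensors does not increase the power of the model, a question those authors left open.
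\end{abstract}

\section{Introduction}

Valiant's class $\VP$ \cite{Val79} is the standard notion of efficient computation for families of polynomials. Its subclass defined by branching programs has a convenient description by iterated matrix products \cite{MP08}. Capelli, Durand and Mengel \cite{CDM} found a similar description of $\VP$ itself, in which matrices are replaced by tensors and products by contractions. The terms in their theorem are defined in Section~\ref{sec:prelim}.

\begin{theorem}[\cite{CDM}]\label{thm:main}
For a family $(f_n)$ of polynomials over any field, the following are equivalent.
\begin{enumerate}
\item[(a)] $(f_n)\in\VP$.
\item[(b)] $(f_n)$ has polynomial size $\{*\}$-formulas of maximal dimension at most $3$.
\item[(c)] $(f_n)$ has polynomial size $\{*\}$-formulas.
\item[(d)] $(f_n)$ has polynomial size $\{*_{i,j}\}$-formulas.
\end{enumerate}
\end{theorem}

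The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are trivial. We give new proofs of (a)$\Rightarrow$(b) and (d)$\Rightarrow$(a).

The difficulty in (a)$\Rightarrow$(b) is that a circuit reuses its results, while a formula has to recompute them. The proof in \cite{CDM} starts from a circuit whose parse trees all have the same shape \cite{Men11}. This normal form rests on the depth reduction of Valiant, Skyum, Berkowitz and Rackoff \cite{VSBR83}. The later hardness proofs for homomorphism polynomials \cite{DMMRS14,MS16} also start from depth-reduced circuits. One can shorten the argument of \cite{CDM} by simulating a depth-reduced circuit layer by layer, but the work is then still done by depth reduction. Its standard proofs \cite{VSBR83,AJMV98} homogenize the circuit, attach a quotient polynomial to each pair of gates, and establish two expansion identities for gates and quotients.

We need none of this. We evaluate the given circuit in rounds and store the values found so far in a vector $F_t$. A round is a bilinear map. Applying it to two copies of $F_t$ would double the formula each time, so we take an older and cheaper vector as the second argument:
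\[
F_{t+1}=F_t*(M_t*F_{\rho(t)}),\qquad \rho(t)=\text{the largest power of $2$ dividing $t$}.
\]
Doubling $t$ now only triples the size. A product gate may have to wait for a round in which the older vector contains its smaller factor. A single inequality shows that these delays are harmless.

For (d)$\Rightarrow$(a), the proof in \cite{CDM} treats bounded dimension first. It then rewrites formulas into ``totally tame'' ones, decomposes inputs of large dimension, and repeats the rewriting for $*_{i,j}$. We leave the formula as it is and evaluate each subformula once, with vectors substituted into all of its positions but at most one.

Several of the underlying ideas are known. Treating the smaller factor of a product separately goes back at least to Hyafil \cite{Hya79}, who obtains quasi-polynomial formulas. The ruler sequence $\rho=1,2,1,4,1,2,1,8,\dots$ was used by Hrube\v{s}, Wigderson and Yehudayoff \cite[Lemma~8]{HWY10} to build a small tree containing all binary trees of a given size as minors; see also Gawrychowski and {\L}opusza\'nski \cite{GL17}. This is the work closest to our construction, and the shape of $F_t$ is a tree of the same kind. Our contribution is to use the sequence to schedule the gates of a circuit. No parse tree has to be embedded, so there is no need to ensure that each one is counted exactly once. The idea behind our upper bound is the usual sum-product evaluation on trees \cite{KFL01}. Running it along the syntax of the formula lets us handle addition too.

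The paper is arranged as follows. Section~\ref{sec:prelim} fixes the definitions. Sections~\ref{sec:lower} and~\ref{sec:upper} contain the two simulations and together prove Theorem~\ref{thm:main}. Section~\ref{sec:add} adds sums and tensor products to the model. All references to the contents of \cite{CDM} are to its arXiv version.

\section{Preliminaries}\label{sec:prelim}

We fix a field $\K$ and write $[n]=\{1,\dots,n\}$. The models are those of \cite{CDM}.

\subsection{Arithmetic circuits}

A \emph{circuit} is a directed acyclic graph of \emph{gates}. Each gate is either an \emph{input}, labeled by a variable or an element of $\K$, or a $+$-gate or $\times$-gate with two children. A gate $g$ computes a polynomial $f_g$ in the obvious way, and the circuit computes the polynomial of a designated output gate. It computes a vector of polynomials if each entry is computed at some gate. The \emph{size} of a circuit is its number of gates.

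The \emph{subcircuit} of $g$ consists of $g$ and all its descendants. A circuit is \emph{multiplicatively disjoint} if the two children of every $\times$-gate have disjoint subcircuits. As in \cite{CDM}, we define $\VP$ as the class of families with multiplicatively disjoint circuits of polynomial size. This agrees with Valiant's definition by polynomial size and polynomial degree \cite{MP08}.

\subsection{Tensors}

A \emph{tensor} $T$ of \emph{order} $(n_1,\dots,n_k)$ is an array of polynomials $T[\e]$ indexed by $\e\in[n_1]\times\dots\times[n_k]$. Its \emph{dimension} is $k$ and its number of entries is $\|T\|$. We call $1,\dots,k$ the \emph{positions} of $T$, and $n_i$ the \emph{length} of position $i$. Tensors of dimension $0$ and $1$ are scalars and vectors.

\begin{definition}
Suppose that position $i$ of $G$ and position $j$ of $H$ have the same length $n$. The \emph{contraction} $G*_{i,j}H$ is given by
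\[
(G*_{i,j}H)[\e_1,\e_2,\e_3,\e_4]=\sum_{r=1}^{n}G[\e_1,r,\e_2]\,H[\e_3,r,\e_4],
\]
where $r$ stands in position $i$ of $G$ and in position $j$ of $H$. We write $G*H$ for the contraction of the last position of $G$ with the first position of $H$.
\end{definition}

\begin{definition}
A \emph{$\{*_{i,j}\}$-formula} is an expression tree whose inner nodes are contractions. Its leaves, the \emph{inputs}, are tensors whose entries are variables or elements of $\K$. It is a \emph{$\{*\}$-formula} if it uses only $*$. The \emph{size} $|F|$ is the number of inner nodes plus the sum of $\|T\|$ over all leaves $T$. The \emph{maximal dimension} is the largest dimension of a tensor computed at any node.
\end{definition}

We use the same letter for a formula and its tensor. A formula \emph{computes the polynomial} $f$ if its tensor has a single entry, equal to $f$.

\section{From circuits to $\{*\}$-formulas}\label{sec:lower}

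This section proves (a)$\Rightarrow$(b) in the following form.

\begin{theorem}\label{thm:lower}
A polynomial computed by a multiplicatively disjoint circuit of size $s$ is computed by a $\{*\}$-formula of maximal dimension $3$ and size $O(s^{3+2\log_2 3})=O(s^{6.17})$.
\end{theorem}

Number the gates $1,\dots,s$. Adding one gate if necessary, we assume that gate $1$ is an input labeled by the constant $1$. Let $w(g)$ be the size of the subcircuit of $g$. Every gate has larger $w$ than its children, and multiplicative disjointness gives
\begin{equation}\label{eq:weight}
w(g)\ge w(h)+w(h')\qquad\text{for every $\times$-gate $g$ with children $h,h'$.}
\end{equation}

Recall that $\rho(t)\le t$ is the largest power of $2$ dividing $t$. We define sets of gates $S_1\subseteq S_2\subseteq\cdots$. The set $S_1$ consists of the inputs, and $S_{t+1}$ is obtained from $S_t$ by adding
\begin{itemize}
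\item every $+$-gate with both children in $S_t$, and
\item every $\times$-gate with one child in $S_t$ and the other in $S_{\rho(t)}$.
\end{itemize}

\begin{lemma}\label{lem:schedule}
Every gate $g$ lies in $S_{w(g)^2}$.
\end{lemma}

\begin{proof}
We use induction on $w(g)$. Inputs lie in $S_1$. Otherwise let $h,h'$ be the children of $g$, named so that $a:=w(h)\ge b:=w(h')$. By induction, $h\in S_{a^2}$ and $h'\in S_{b^2}$.

If $g$ is a $+$-gate, then $g\in S_{a^2+1}$, and $a^2+1\le w(g)^2$.

If $g$ is a $\times$-gate, choose a power of two $p$ with $b^2\le p<2b^2$, and a multiple $t$ of $p$ with $a^2\le t<a^2+p$. Then $h\in S_t$. Also $h'\in S_{\rho(t)}$, because $\rho(t)\ge p\ge b^2$. Hence $g\in S_{t+1}$, and by \eqref{eq:weight}
\[
t+1\le a^2+2b^2\le(a+b)^2\le w(g)^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:formula}
There are $\{*\}$-formulas $F_1,F_2,\dots$ of order $(s)$ and maximal dimension at most $3$ such that $F_t[g]=f_g$ for all $g\in S_t$, and $|F_{2^k}|\le 3^k(s^3+s+2)$ for all $k\ge0$.
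\end{lemma}

\begin{proof}
Let $F_1$ be the input vector whose entry $g$ is the label of $g$ if $g\in S_1$, and $0$ otherwise. For a tensor $M$ of order $(s,s,s)$ and vectors $x,y$ we have
\[
(x*(M*y))[g]=\sum_{i,j}M[i,g,j]\,x[i]\,y[j].
\]
By choosing the entries of $M$ in $\K$, we can thus prescribe any bilinear form in $x,y$ for each $g$. Choose $M_t$ so that this form is
\[
\begin{array}{ll}
x[g]\,y[1] & \text{if } g\in S_t,\\[2pt]
(x[h]+x[h'])\,y[1] & \text{if } g\in S_{t+1}\setminus S_t \text{ is a $+$-gate},\\[2pt]
x[h]\,y[h'] & \text{if } g\in S_{t+1}\setminus S_t \text{ is a $\times$-gate},\\[2pt]
0 & \text{if } g\notin S_{t+1}.
\end{array}
\]
Here $h,h'$ are the children of $g$, named in the third case so that $h\in S_t$ and $h'\in S_{\rho(t)}$. Set
\[
F_{t+1}:=F_t*(M_t*F_{\rho(t)}).
\]
Every node has dimension at most $3$. The forms above read $x$ only on $S_t$ and $y$ only on $S_{\rho(t)}$. By induction, $F_t$ and $F_{\rho(t)}$ have the correct entries there; in particular $F_{\rho(t)}[1]=1$. So $F_{t+1}[g]=f_g$ for all $g\in S_{t+1}$.

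It remains to bound the size. Put $c=s^3+2$. Step $t$, from $F_t$ to $F_{t+1}$, adds $|F_{\rho(t)}|+c$ to the size. Let $m$ be a power of two. Step $m$ adds $|F_m|+c$. Since $\rho(m+t)=\rho(t)$ for $0<t<m$, the steps $m+1,\dots,2m-1$ add as much as the steps $1,\dots,m-1$, which is less than $|F_m|$. Therefore
\[
|F_{2m}|\le 3|F_m|+c,\qquad\text{and so}\qquad |F_{2m}|+c\le 3\,(|F_m|+c).
\]
As $|F_1|=s$, we get $|F_{2^k}|\le 3^k(s+c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $k$ with $s^2\le 2^k<2s^2$, so that $3^k<3s^{2\log_2 3}$. By Lemma~\ref{lem:schedule}, the output gate lies in $S_{2^k}$. If $E$ is the unit vector of that gate, then by Lemma~\ref{lem:formula} the formula $F_{2^k}*E$ is as required.
\end{proof}

\section{From $\{*_{i,j}\}$-formulas to circuits}\label{sec:upper}

We now prove (d)$\Rightarrow$(a). A subformula may have exponentially many entries, so we compute only the vector or scalar that the rest of the formula needs from it.

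\begin{definition}
Let $T$ have order $(n_1,\dots,n_k)$. A \emph{substitution} for $T$ is a family $\bu=(u_l)_{l\in L}$, where $L\subseteq[k]$ omits at most one position and $u_l$ is a vector of polynomials of length $n_l$. An omitted position is called \emph{open}. We write $T(\bu)$ for the sum of
\begin{equation}\label{eq:term}
T[\e]\prod_{l\in L}u_l[e_l]
\end{equation}
over all values of the indices $e_l$ with $l\in L$. This is a vector indexed by the open position if there is one, and a scalar otherwise.
\end{definition}

\begin{lemma}\label{lem:eval}
Let $F$ be a $\{*_{i,j}\}$-formula whose inputs have dimension at most $d$, and let $\bu$ be a substitution for $F$. Suppose that the vectors $u_l$ are computed by multiplicatively disjoint circuits $C_l$, no two of which share a gate. Then $F(\bu)$ is computed by a multiplicatively disjoint circuit obtained by adding at most $(d+2)|F|$ gates to the union of the $C_l$.
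\end{lemma}

\begin{proof}
We use induction on $F$.

Let $F$ be an input $T$. For each $\e$, create an input gate labeled $T[\e]$ and multiply it by the $u_l[e_l]$ one after the other. Then add up the resulting terms \eqref{eq:term}, separately for each value of the open index. This takes at most $d+2$ gates per entry of $T$. The factors of a term come from disjoint circuits, so multiplicative disjointness is preserved.

Let $F=G*_{i,j}H$. The positions of $F$ are those of $G$ other than $i$ and those of $H$ other than $j$. Split $\bu$ accordingly into $\bu_G$ and $\bu_H$. By symmetry, assume that the open position, if any, comes from $G$. Then $\bu_H$ is a substitution for $H$ with open position $j$. Summing first over the indices that belong only to $H$ gives
\[
F(\bu)=G(\bu_G,y)\qquad\text{with}\qquad y=H(\bu_H),
\]
where $y$ is substituted into position $i$ of $G$. The induction hypothesis for $H$, applied to the circuits of $\bu_H$, gives a circuit for $y$. It shares no gate with the circuits of $\bu_G$, so we can apply the induction hypothesis for $G$. In total we add at most $(d+2)(|H|+|G|)\le(d+2)|F|$ gates.
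\end{proof}

\begin{theorem}\label{thm:upper}
Each entry of a $\{*_{i,j}\}$-formula of size $N$ is computed by a multiplicatively disjoint circuit of size at most $N(N+1)$.
\end{theorem}

\begin{proof}
Fixing an index of $G*_{i,j}H$ amounts to fixing an index of $G$ or of $H$. So, by replacing inputs with slices of them, we obtain a formula $F$ of dimension $0$ and size at most $N$ that computes the desired entry. The dimension of a node exceeds that of its parent by at most $1$, and $F$ has fewer than $N$ inner nodes. Hence all inputs have dimension at most $N-1$. Apply Lemma~\ref{lem:eval} with $d=N-1$ and the empty substitution.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The power of adding tensors}\label{sec:add}

The conclusion of \cite{CDM} notes that tensor products can be added to the model at no cost, and asks whether the same holds for addition. We know of no earlier answer. Two more cases in Lemma~\ref{lem:eval} show that both operations can be added together.

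An \emph{extended formula} may use, besides contractions, the entrywise sum $G+H$ of tensors of the same order and the tensor product $(G\otimes H)[\e_1,\e_2]=G[\e_1]H[\e_2]$. Its size is defined as before.

\begin{theorem}\label{thm:add}
Each entry of an extended formula of size $N$ is computed by a multiplicatively disjoint circuit of size at most $N(N+1)$. Hence polynomial size extended formulas compute exactly the families in $\VP$.
\end{theorem}

\begin{proof}
An index of $G+H$ is fixed by fixing it in both summands, and an index of $G\otimes H$ by fixing it in one factor. Neither operation decreases the dimension. As in Theorem~\ref{thm:upper}, we may thus assume that the formula has dimension $0$ and that its inputs have dimension at most $d=N-1$. Every position of a subformula has the length of a position of some input, and this length is at most $N$.

We show that Lemma~\ref{lem:eval} holds for every subformula $F$. Inputs and contractions are treated as before.

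If $F=G+H$, then $F(\bu)=G(\bu)+H(\bu)$. Apply the induction hypothesis to $G$ and to $H$, using the same circuits $C_l$ for both, and add the results with at most $N$ further $+$-gates. Sharing the $C_l$ does not change the subcircuit of any $\times$-gate, so the circuit is multiplicatively disjoint.

If $F=G\otimes H$, split $\bu$ into $\bu_G$ and $\bu_H$. Then $F(\bu)=G(\bu_G)\cdot H(\bu_H)$, and at least one factor is a scalar. The induction hypothesis gives disjoint circuits for the two factors, and at most $N$ further $\times$-gates compute the product.

In both cases we add at most $(N+1)(|G|+|H|)+N\le(N+1)|F|$ gates. The empty substitution gives the size bound. The last assertion follows from this bound and Theorem~\ref{thm:lower}.
\end{proof}

\section{Conclusion}

The characterization of $\VP$ by tensor contractions follows from three elementary inductions, Lemmas~\ref{lem:schedule}, \ref{lem:formula} and~\ref{lem:eval}. None of them uses subtraction or division, so they hold over every commutative semiring. We close with two observations that the proof does not depend on.

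First, multiplicative disjointness is only a convenience in Section~\ref{sec:lower}. Lemma~\ref{lem:schedule} needs just a positive integer weight that increases strictly from child to parent and satisfies \eqref{eq:weight}. In an arbitrary circuit one can take the formal degree of a gate times its height, with both equal to $1$ at the inputs. So the construction applies directly to circuits of polynomial size and polynomial formal degree.

Second, depth reduction is a consequence of the construction. Let $A_t$ be the matrix $M_t*F_{\rho(t)}$, so that $F_{t+1}=F_tA_t$. For a power of two $m$, let $P_{m,q}=A_{qm+1}\cdots A_{qm+m-1}$, where the empty product is the identity. Then $F_m=F_1P_{m,0}$ and
\[
P_{2m,q}=P_{m,2q}\;\bigl(M_{(2q+1)m}*(F_1P_{m,0})\bigr)\;P_{m,2q+1}.
\]
Each doubling of $m$ thus costs depth $O(\log s)$. After $O(\log s)$ doublings we obtain a circuit for $F_{2^k}$ of polynomial size and depth $O(\log^2 s)$, which recovers the polylogarithmic depth bound of \cite{VSBR83} for $\VP$.

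\end{document}
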